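\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\sech}{\operatorname{sech}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The uniqueness threshold on flat tori]{The uniqueness threshold for mean field equations with multiple singularities on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest total mass below which the mean field equation on a flat torus $\T$ has exactly one solution, whatever the number, positions and strengths of its positive singularities. We prove that this threshold equals $8\lambda_1(\T)|\T|/\pi^2$ whenever $\lambda_1(\T)|\T|\le4\pi^2/3$, and that uniqueness also holds at the threshold. Chen and Zhang had obtained this value asymptotically as $\lambda_1(\T)|\T|\to0$. On all remaining tori we enlarge their uniqueness range and remove its restriction to masses at most $4\pi$. We also show that the linear formula does not persist up to the critical mass $8\pi$.
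\end{abstract}

\maketitle

\section{Introduction}

Liouville equations on compact surfaces describe metrics of constant curvature with conical points, equilibrium states of point vortices \cite{CLMP}, and self-dual gauge fields \cite{Tar}. Below the critical mass $8\pi$, the Moser--Trudinger inequality provides a solution, and the main question is whether there are others.

On a flat torus $\T=\C/\Lambda$ the answer is known in two cases. The smooth equation
\[
\Delta u+M\Big(\frac{e^u}{\int_\T e^u}-\frac1{|\T|}\Big)=0
\]
has only constant solutions for
\begin{equation}\label{eq:smooth}
M\le\min\{8\pi,\lambda_1(\T)|\T|\},
\end{equation}
where $\lambda_1(\T)$ is the first positive eigenvalue of $-\Delta$. This was proved by Gu--Gui--Hu--Li \cite{GGHL}, after work of Lin--Lucia \cite{LL} and Gui--Moradifam \cite{GM2}. With one singular source, uniqueness holds for all masses below $8\pi$ by a theorem of Lin and Wang; see the account in \cite[Section 1]{CZ}.

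This paper concerns the equation with several sources,
\begin{equation}\label{eq:main}
\Delta u+e^u=\sum_{j=1}^N\beta_j\delta_{p_j}\quad\text{on }\T,\qquad e^u\in L^1(\T),
\end{equation}
where the $p_j$ are distinct and $\beta_j>0$. Its total mass is $M:=\sum_j\beta_j=\int_\T e^u$. We define the \emph{uniqueness threshold} $M_*(\T)$ as the largest number in $[0,8\pi]$ such that \eqref{eq:main} has exactly one solution for all $N$, $p_j$, $\beta_j$ with $M<M_*(\T)$. Put
\[
b:=\frac{4\pi^2}{\lambda_1(\T)|\T|}.
\]
If $\T$ is similar to $\C/(\Z+\Z\tau)$ with $\tau$ in the standard fundamental domain, then $b=\operatorname{Im}\tau\ge\sqrt3/2$.

Let $\kappa=j_{0,1}/2=1.2024\cdots$, where $j_{0,1}$ is the first positive zero of the Bessel function $J_0$. Chen and Zhang \cite[Theorem 1.1]{CZ} proved uniqueness for
\begin{equation}\label{eq:CZ}
M\le\min\Big\{4\pi,\frac{8\pi\kappa}{b+\kappa}\Big\}.
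\end{equation}
For each $\varepsilon>0$ and all $b$ beyond a non-explicit bound depending on $\varepsilon$, they also proved uniqueness for $M\le32(1-\varepsilon)/b$, and nonuniqueness on rectangular tori for $M=32(1+\varepsilon)/b$ \cite[Theorems 1.2 and 1.3]{CZ}. To our knowledge these are the best earlier results on $M_*(\T)$ from below and in the limit $b\to\infty$. They do not determine it for any torus. Our main result does so for all $b\ge3$.

\begin{theorem}\label{thm:sharp}
Let $\T$ be a flat torus with $\lambda_1(\T)|\T|\le4\pi^2/3$, that is, $b\ge3$. Then \eqref{eq:main} has exactly one solution whenever
\[
M\le\frac8{\pi^2}\lambda_1(\T)|\T|=\frac{32}b .
\]
This bound is optimal on each such torus: $M_*(\T)=32/b$.
\end{theorem}

Our second result applies to all tori. Set
\[
B(\ell):=\frac{4\pi\kappa^2}{\kappa^2+\ell^2},\qquad
M_0(b):=\min\{2B(b/2),\,4\pi+B(b)\}.
\]

\begin{theorem}\label{thm:all}
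Every flat torus satisfies $M_0(b)\le M_*(\T)\le32/b$.
\end{theorem}

\begin{remark}
We have $2B(b/2)>8\pi\kappa/(b+\kappa)$ for $b<4\kappa$, and $32>8\pi\kappa$. Hence the two theorems together strictly enlarge the range \eqref{eq:CZ} on every flat torus. Moreover, $M_0(b)>4\pi$ for $b<j_{0,1}$. On the square and hexagonal tori, the bound $4\pi$ is replaced by $6.36\pi$ and $6.63\pi$ respectively.
\end{remark}

In view of \eqref{eq:smooth}, one might expect that $M_*(\T)=\min\{8\pi,32/b\}$ for every torus. This is false. Let $T=1.1996\cdots$ be the positive root of $T\tanh T=1$.

\begin{theorem}\label{thm:fail}
If $\T$ is rectangular and $b<4T/\pi=1.527\cdots$, then $M_*(\T)<32/b$. In particular, $M_*(\T)<\min\{8\pi,32/b\}$ for rectangular tori with $4/\pi\le b<4T/\pi$.
\end{theorem}

Thus the number $3$ in Theorem \ref{thm:sharp} cannot be replaced by any number below $4T/\pi$. We do not claim that $3$ is optimal, and we do not determine $M_*(\T)$ for $b<3$.

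As in \cite{CZ}, uniqueness follows from nondegeneracy by continuation. The proof of Theorem \ref{thm:sharp}, however, uses no blow-up analysis and no planar nodal sets. We average $e^u$ over the shortest closed geodesics. The variance of $e^u$ along these geodesics adds an unfavorable potential to the averaged Jacobi operator, but it also makes the averaged density a strict subsolution of the one-dimensional Liouville equation. An explicit solution of a Riccati inequality shows that the second effect outweighs the first. For Theorem \ref{thm:all} we use the cutting argument of \cite{CZ}. The new point there is an estimate for nodal domains that carry all the homology of $\T$, which have to be considered once $M>4\pi$.

Section \ref{sec:start} characterizes $M_*(\T)$ by an eigenvalue problem for subsolutions. Section \ref{sec:nodal} contains the nodal set analysis, and Section \ref{sec:1d} the one-dimensional inequality. The uniqueness statements are proved in Section \ref{sec:unique}, and the upper bounds for $M_*(\T)$ in Section \ref{sec:non}.

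\section{Start up: a spectral description of the threshold}\label{sec:start}

The problem is invariant under similarities. Unless stated otherwise, we write $z=x+iy$ and assume that $\Lambda$ is generated by a shortest vector $2\pi i$ and a vector with real part $2\pi b$. Thus $|\T|=4\pi^2b$.

A \emph{subsolution} is a Lipschitz function $u$ on $\T$ with $\Delta u+e^u\ge0$ in the sense of distributions. We write $W=e^u$, call $\int_\omega W$ the \emph{mass} of a set $\omega$, and put
\[
\mu(W):=\min\Big\{\frac{\int_\T|\nabla\phi|^2}{\int_\T W\phi^2}:\ 0\ne\phi\in H^1(\T),\ \int_\T W\phi=0\Big\}.
\]
This is the first positive eigenvalue of $-\Delta\phi=\mu W\phi$.

The \emph{rank} of a connected open set $U\subset\T$ is the rank of the image of $H_1(U;\Z)$ in $H_1(\T;\Z)$. We use Bol's inequality in the following form.

\begin{lemma}\label{lem:Bol}
Let $u$ be a smooth subsolution with $\int_\T W\le8\pi$. Let $\omega\subset\T$ be a smooth open set of mass $m$ whose components all have rank $0$. Then
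\[
\Big(\int_{\partial\omega}W^{1/2}\Big)^2\ge\frac12m(8\pi-m).
\]
\end{lemma}

\begin{proof}
The closure of each component lies in an open disk in $\T$, which lifts to the plane. For smooth relatively compact subdomains of a simply connected planar domain of mass at most $8\pi$, the inequality is classical; see \cite{Ban,Suz} and \cite[Proposition 2.1]{GM1}. It remains to sum over the components, using the subadditivity of $\sqrt{m(8\pi-m)}$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $u$ be a subsolution or a solution of \eqref{eq:main}. There are smooth functions $u_k$ with $\Delta u_k+e^{u_k}>0$ and $e^{u_k}\to e^u$ uniformly. If $\mu(e^u)\le1$, they can be chosen so that $\mu(e^{u_k})<1$ and $\Delta+e^{u_k}$ has trivial kernel.
\end{lemma}

\begin{proof}
A solution is smooth away from the $p_j$ and tends to $-\infty$ at these points. By Kato's inequality $\max\{u,-k\}$ is a subsolution, so it suffices to treat subsolutions. For a mollifier $\eta$ we have $\Delta(u*\eta)+e^u*\eta\ge0$. Given $\delta>0$, the function $u*\eta+\delta$ is therefore a strict subsolution once $\eta$ is sufficiently concentrated. Adding $\delta$ multiplies all weighted eigenvalues by $e^{-\delta}$. These eigenvalues are discrete and depend continuously on the weight, which gives the last assertion.
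\end{proof}

The next estimate follows by the argument used for the mean value inequalities in \cite{Ban,Suz}.

\begin{lemma}\label{lem:sup}
If $u$ is a subsolution or a solution of \eqref{eq:main} with total mass $M<8\pi$, then
\[
\max_\T W\le\frac{M}{2(8\pi-M)}\coth^2\frac{\pi b}4 .
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is a smooth subsolution. The map
$\zeta\mapsto z_0+2\log\frac{1+\zeta}{1-\zeta}$
sends $\{|\zeta|<\tanh(\pi b/4)\}$ conformally into the rectangle $|x-x_0|<\pi b$, $|y-y_0|<\pi$, which embeds in $\T$. Let $m(s)$ be the mass of the image of $\{|\zeta|<s\}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:Bol} give $2\pi sm'\ge\frac12m(8\pi-m)$. Hence $m/(s^2(8\pi-m))$ is nondecreasing. Its limit at $s=0$ is $2W(z_0)$.
\end{proof}

\begin{theorem}\label{thm:char}
\begin{enumerate}
\item[(i)] Let $M_1<8\pi$. If $\mu(e^u)>1$ for all solutions of all equations \eqref{eq:main} with $M\le M_1$, then each of these equations has exactly one solution.
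\item[(ii)] If $u$ is a subsolution with $\mu(e^u)\le1$, then $M_*(\T)\le\int_\T e^u$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:char}
M_*(\T)=\min\Big\{8\pi,\ \inf\Big\{\int_\T e^u:\ u\text{ a smooth subsolution},\ \mu(e^u)\le1\Big\}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $-\Delta G=\delta_0-1/|\T|$ with $\int_\T G=0$. For a positive measure $\nu$ of mass $M$, put $h=e^{-G*\nu}$. This function is bounded above in terms of $M$ and $\T$. The substitution $e^u=Mhe^v/\int_\T he^v$ turns $\Delta u+e^u=\nu$ into
\[
\mathcal F(h,M,v):=\Delta v+M\Big(\frac{he^v}{\int_\T he^v}-\frac1{|\T|}\Big)=0,\qquad\int_\T v=0.
\]
We take $h\in L^2$ and $v\in H^2$. At a solution, $\partial_v\mathcal F$ is an isomorphism between the zero-average subspaces of $H^2$ and $L^2$ exactly when $\Delta+e^u$ has trivial kernel.

(i) We use the continuation scheme of \cite{CZ}. Let $\nu=\sum\beta_j\delta_{p_j}$ and consider $\mathcal F(h^t,tM,v)=0$ for $0\le t\le1$. The path $t\mapsto h^t$ is continuous in $L^2$. By Lemma \ref{lem:sup}, $\Delta v$ is uniformly bounded. So the set of solutions $(t,v)$ is compact in $[0,1]\times C^0$, and by the equation also in $[0,1]\times H^2$. At each solution $\partial_v\mathcal F$ is invertible. The number of solutions is therefore independent of $t$, and it is one at $t=0$.

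(ii) We may assume that $M=\int_\T e^u<8\pi$. By Lemma \ref{lem:approx} we may also assume that $\nu=\Delta u+e^u$ is smooth and positive, that $\mu(e^u)<1$, and that $\Delta+e^u$ has trivial kernel. Choose finite positive combinations $\nu_k$ of Dirac masses, of total mass $M$, converging weakly to $\nu$. Then $G*\nu_k\to G*\nu$ in $L^1$. Since the functions $h_k=e^{-G*\nu_k}$ are uniformly bounded, $h_k\to h$ in $L^2$.

The implicit function theorem gives solutions of $\Delta u_k+e^{u_k}=\nu_k$ with $e^{u_k}\to e^u$ in $L^2$. Hence $\mu(e^{u_k})<1$ for large $k$. On the other hand, by the Moser--Trudinger inequality the functional
\[
\frac12\int_\T|\nabla v|^2-M\log\int_\T h_ke^v
\]
has a minimizer among functions of zero average. Its second variation is nonnegative, so the corresponding solution has $\mu\ge1$. Thus there are at least two solutions.

Formula \eqref{eq:char} follows from (i), (ii) and Lemma \ref{lem:approx}.
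\end{proof}

\section{Nodal set analysis below $8\pi$}\label{sec:nodal}

In this section $u$ is a smooth subsolution of total mass $M<8\pi$.

We recall some elementary topology. A smooth domain $U\subset\T$ of rank $0$ lies in a disk, and we set $\ell(U)=0$. If $U$ has rank $1$, then filling in the disk components of its complement gives an essential annulus $A$. This annulus is conformal to $(0,2\pi\ell)\times(\R/2\pi\Z)$ for some $\ell=:\ell(U)$. Disjoint domains of rank $1$ give disjoint annuli. Finally, by intersection numbers, a domain disjoint from a domain of rank $2$ has rank $0$.

Every essential loop has length at least $2\pi$, so the length--area argument gives $|A|\ge4\pi^2\ell(U)$. Therefore
\begin{equation}\label{eq:moduli}
\ell(U)\le b,\qquad \ell(U_1)+\ell(U_2)\le b\quad\text{if }U_1\cap U_2=\emptyset;
\end{equation}
compare \cite[Lemma 5.1]{CZ}. The next lemma adapts the proofs of \cite[Lemma 3.3 and Theorem 4.1]{CZ}. We need a version in which only the mass of the support appears.

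\begin{lemma}\label{lem:annulus}
Let $U$ be a smooth domain of rank at most $1$, and let $\ell\ge\ell(U)$. Let $v\ge0$ be Lipschitz, smooth where positive, and zero outside $U$. If $\{v>0\}$ has mass at most $m$, where $0<m\le B(\ell)$, then
\[
\int|\nabla v|^2\ge\frac{B(\ell)}m\int Wv^2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $\{v>0\}$ lies in a disk. Let $v^*$ be the decreasing rearrangement of $v$ with respect to $W\,dx\,dy$, and put $f(s)=v^*(ms)$. Then $f(1)=0$ and $\int Wv^2=m\int_0^1f^2$. The coarea formula and Lemma \ref{lem:Bol} give
\[
\int|\nabla v|^2\ge4\pi\int_0^1s\Big(1-\frac{ms}{8\pi}\Big)f'^2
=(4\pi-m)\int_0^1sf'^2+m\int_0^1s\Big(1-\frac s2\Big)f'^2 .
\]
The last two integrals are at least $\kappa^2\int_0^1f^2$ and $\int_0^1f^2$ respectively, the ground states being $J_0(2\kappa\sqrt s)$ and $1-s$. Thus
\begin{equation}\label{eq:disk}
\int|\nabla v|^2\ge\Big(\frac{4\pi\kappa^2}m+1-\kappa^2\Big)\int Wv^2 .
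\end{equation}
Since $\kappa>1$ and $m\le B(\ell)$,
\begin{equation}\label{eq:coef}
\frac{4\pi\kappa^2}m+1-\kappa^2=(\kappa^2+\ell^2)\frac{B(\ell)}m+1-\kappa^2\ge(1+\ell^2)\frac{B(\ell)}m .
\end{equation}
This settles the case of rank $0$.

For rank $1$, use conformal coordinates $(\xi,\theta)$ on the annulus $A$. Each of $v|\cos(\theta/2)|$ and $v|\sin(\theta/2)|$ vanishes along a cut of $A$, so \eqref{eq:disk} applies to both. By the Poincar\'e inequality in $\xi$, the sum of their Dirichlet integrals is
\[
\int|\nabla v|^2+\frac14\int v^2\,d\xi\,d\theta\le(1+\ell^2)\int|\nabla v|^2 .
\]
Adding the two inequalities and using \eqref{eq:coef} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:nodal}
If $M<M_0(b)$, then $\mu(W)>1$.
\end{theorem}

\begin{proof}
Suppose that $\mu=\mu(W)\le1$, and let $\phi$ be a corresponding eigenfunction. It has at least two nodal domains. When considering a nodal domain $\Omega$, we choose the sign of $\phi$ so that $\phi>0$ in $\Omega$, and write
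\[
\Omega_t=\Omega\cap\{\phi>t\},\quad v_t=(\phi-t)\mathbf 1_{\Omega_t},\quad
m(t)=\int_{\Omega_t}W,\quad F(t)=\int_{\Omega_t}W\phi .
\]

\textbf{Step 1: nodal domains of rank at most $1$.}
Exhaust such a domain $\Omega$ by smooth relatively compact domains $U_k$, and put $\ell(\Omega)=\sup_k\ell(U_k)$. Then
\begin{equation}\label{eq:nodalmass}
\int_\Omega W\ge B(\ell(\Omega)).
\end{equation}
Otherwise Lemma \ref{lem:annulus}, applied to $v_t$ with $t\downarrow0$, would give $\mu>1$. In particular, a nodal domain of rank $0$ has mass at least $4\pi$.

If two nodal domains have rank at most $1$, then \eqref{eq:moduli} and \eqref{eq:nodalmass} give $M\ge B(\ell_1)+B(\ell_2)$ for some $\ell_1,\ell_2\ge0$ with $\ell_1+\ell_2=b$. With $c=b^2/\kappa^2$ and $s=1-\ell_1\ell_2/\kappa^2$,
\[
B(\ell_1)+B(\ell_2)=4\pi\frac{c+2s}{c+s^2}.
\]
The superlevel sets of this function of $s$ at positive levels are intervals. Its minimum is therefore attained when $\ell_1\ell_2=0$ or $\ell_1=\ell_2$. This gives $M\ge M_0(b)$, a contradiction.

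Hence some nodal domain $\Omega$ has rank $2$. Any other nodal domain has rank $0$, and so has mass at least $4\pi$. Writing $B=B(b)$, we obtain for this $\Omega$ and all $t\ge0$
\begin{equation}\label{eq:masses}
M-m(t)\ge4\pi,\qquad M<4\pi+B,\qquad m(t)<B .
\end{equation}
Let $t_2=\max_\Omega\phi$. Let $t_1\in(0,t_2]$ be the supremum of those $t$ for which $\Omega_t$ has a component of rank $2$. Define
\[
\Phi(t)=t-F(t)\Big(\frac1{m(t)}-\frac1B\Big),\qquad0\le t<t_2 .
\]
Since $\Delta\phi<0$ in $\Omega$, the level sets of $\phi$ in $\Omega$ have measure zero. So $m$, $F$ and $\Phi$ are continuous. We have $\Phi(0)<0$, and $\Phi$ extends continuously to $t_2$ by $\Phi(t_2)=0$.

\textbf{Step 2: $\Phi(t_1)\ge0$.}
We may assume that $t_1<t_2$. For a regular value $t\in(t_1,t_2)$, Lemma \ref{lem:annulus} with $\ell=b$ applies on each component of $\Omega_t$. Thus
\[
\frac Bm\int Wv_t^2\le\int|\nabla v_t|^2=\mu\int W\phi v_t\le\int Wv_t^2+t\int Wv_t .
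\]
Since $\int Wv_t=F-tm$ and $(\int Wv_t)^2\le m\int Wv_t^2$, it follows that
\[
(B-m)(F-tm)\le tm^2.
\]
This is the inequality $\Phi(t)\ge0$. Now let $t\downarrow t_1$.

\textbf{Step 3: $\Phi$ is nonincreasing on $(0,t_1)$.}
For a regular value $t<t_1$, all components of $\T\setminus\overline{\Omega_t}$ have rank $0$. We apply Lemma \ref{lem:Bol} to this complement. By \eqref{eq:masses},
\[
\Big(\int_{\partial\Omega_t}W^{1/2}\Big)^2\ge\frac12(M-m)(8\pi-M+m)\ge2\pi(4\pi-B+m)\ge Bm .
\]
The last inequality is affine in $m$. It holds at $m=0$ and at $m=B$, because $B\le B(\sqrt3/2)<8.3<\sqrt8\,\pi$.

Since $\int_{\partial\Omega_t}|\nabla\phi|=\mu F\le F$, the coarea formula and the Cauchy--Schwarz inequality give $-Fm'\ge Bm$ almost everywhere. As $m$ is nonincreasing, $-dm\ge(Bm/F)\,dt$ in the sense of measures. Using $dF=t\,dm$, $F\ge tm$ and $m<B$, we get
\[
d\Phi=dt+\Big(\frac{F-tm}{m^2}+\frac tB\Big)dm\le dt+\frac F{Bm}\,dm\le0 .
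\]
Steps 2 and 3 contradict $\Phi(0)<0$.
\end{proof}

\section{A one-dimensional inequality with a remainder}\label{sec:1d}

Chen and Zhang \cite[Lemma 4.2]{CZ} proved that a one-dimensional subsolution admitting a positive Dirichlet Jacobi field on an interval $I$ satisfies $|I|\int_Ie^u\ge8$. The following theorem shows that the potential can be enlarged by a multiple of the defect $u''+e^u$ with no loss in the constant. In its statement $e^u=2r$.

\begin{theorem}\label{thm:1d}
Let $w$ be smooth on a compact interval $I$, let $r=e^{2w}$, and let $0<\varepsilon\le1/5$. Assume that
\[
n:=w''+r\ge0,\qquad r+w'^2\le\frac1\varepsilon-\frac76,\qquad\int_I(1+r)\,dt<4 .
\]
Then
\[
\int_If'^2\,dt\ge\int_I(2r+\varepsilon rn)f^2\,dt\qquad\text{for all }f\in H_0^1(I).
\]
\end{theorem}

\begin{proof}
Put $\gamma=\varepsilon r<1$ and $V=2r+\gamma n$. It suffices to find a Lipschitz function $z$ with
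\begin{equation}\label{eq:riccati}
z'+z^2+V\le0\quad\text{a.e. in }I,
\end{equation}
since then $\int_I(f'^2-Vf^2)\ge\int_I(f'-zf)^2$.

\textbf{Step 1: a family of candidates.}
Choose primitives $X_0'=1$ and $Y_0'=r$ with $|X_0+Y_0|<2$ on $I$. For $(t,q)\in I\times\R$ set
\[
X=X_0(t)-q,\qquad Y=Y_0(t)+q,\qquad\psi=1-XY,\qquad S=w'+Y .
\]
Then $\psi\ge1-(X+Y)^2/4>0$. Define
\[
Z(t,q)=-\frac{Y+rX}\psi-\gamma S,\qquad H(t,q)=(1-\gamma)X-\varepsilon(1+\psi)Y .
\]
We have
\[
\psi_t=-(Y+rX),\quad S_t=n,\quad r'=2r(S-Y),\quad(Y+rX)_t=2r\psi+2rXS.
\]
Differentiation now gives
\begin{align}
Z_t+Z^2+V&=-\frac{2rSH}\psi-\gamma(2-\gamma)S^2,\label{eq:Zt}\\
\psi^2Z_q&=r(1-X^2)-(1-Y^2)-\gamma\psi^2,\label{eq:Zq}\\
H_t&=1-3\gamma+2\gamma XY+\varepsilon Y^2-2\gamma w'X,\label{eq:Ht}\\
H_q&=-(1-\gamma)-\varepsilon(2\psi+Y^2).\label{eq:Hq}
\end{align}
The function $S(t,\cdot)$ is increasing. Its zero $q_0(t)=-w'-Y_0$ satisfies
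\begin{equation}\label{eq:q0}
q_0'=-n\le0 .
\end{equation}
By \eqref{eq:Hq}, $H(t,\cdot)$ is decreasing and has exactly one zero $q_1(t)$, which is smooth in $t$. For $q$ between $q_0(t)$ and $q_1(t)$ we have $SH\ge0$. Hence \eqref{eq:Zt} gives
\begin{equation}\label{eq:between}
Z_t+Z^2+V\le0\qquad\text{for $q$ between $q_0(t)$ and $q_1(t)$.}
\end{equation}

\textbf{Step 2: if $Z_q(t,q_1(t))<0$, then $q_1'(t)>0$.}
Put $\alpha=\varepsilon/(1-\gamma)$. Then $1/\alpha=1/\varepsilon-r\ge\frac76+w'^2$, so $\alpha\le6/7$ and $\alpha w'^2\le1$. At $q=q_1$ we have $X=\alpha(1+\psi)Y$. Therefore $XY\ge0$, $0<\psi\le1$, and
\begin{equation}\label{eq:XY}
X^2=\alpha(1-\psi^2)\le2\alpha XY,\qquad Y^2=\frac{1-\psi}{\alpha(1+\psi)} .
\end{equation}

Suppose that $\alpha>1/2$. Then $r\ge5-1/\alpha>3$, so $r-\gamma\ge\frac45r>\frac32$. Also
\[
r(1-\alpha)\ge6-5\alpha-\frac1\alpha\ge\frac12,
\]
by concavity on $[\frac12,\frac67]$. By \eqref{eq:XY},
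\[
1-Y^2\le\frac{2\psi}{1+\psi}\le\sqrt\psi\le\psi+\frac14\le\psi^2+\frac12 .
\]
Thus \eqref{eq:Zq} yields
\[
\psi^2Z_q\ge\Big(r(1-\alpha)-\frac12\Big)(1-\psi^2)+\Big(r-\gamma-\frac32\Big)\psi^2\ge0,
\]
contrary to the assumption.

Hence $\alpha\le1/2$. It follows that $|X|\le|Y|$ and $1-X^2\ge\psi\ge\psi^2$. If $r\ge5/4$, then
\[
\psi^2Z_q=(r-1)(1-X^2)+Y^2-X^2-\gamma\psi^2\ge(r-1-\gamma)\psi^2\ge0,
\]
which is again impossible. So $r<5/4$ and $\gamma<1/4$. Finally,
\[
2|w'X|\le\alpha w'^2+X^2/\alpha\le1+2XY,
\]
and \eqref{eq:Ht} gives $H_t\ge1-4\gamma>0$. Thus $q_1'=-H_t/H_q>0$.

\textbf{Step 3: the choice of $q$.}
Define
\[
z(t)=\begin{cases}
\min\{Z(t,q):q_0(t)\le q\le q_1(t)\},&\text{if }q_0(t)\le q_1(t),\\
\max\{Z(t,q):q_1(t)\le q\le q_0(t)\},&\text{if }q_1(t)\le q_0(t).
\end{cases}
\]
The two formulas agree where $q_0=q_1$, and $z$ is Lipschitz. We claim that for almost every $t$ we have $z'(t)\le Z_t(t,q)$, where $q$ is a point at which the extremum is attained. By \eqref{eq:between}, this proves \eqref{eq:riccati}.

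Let $z$ be differentiable at $t$, and suppose first that $q_0(t)\ne q_1(t)$. Write $q=(1-\theta)q_0(t)+\theta q_1(t)$ with $\theta\in[0,1]$. For this fixed $\theta$, the function $z-Z(\cdot,(1-\theta)q_0+\theta q_1)$ has a local extremum at $t$. Therefore
\[
z'=Z_t+Z_q\big((1-\theta)q_0'+\theta q_1'\big).
\]
In both cases of the definition of $z$, optimality gives
\[
Z_q=0\ \text{ if }0<\theta<1,\qquad Z_q\ge0\ \text{ if }\theta=0,\qquad Z_q\le0\ \text{ if }\theta=1 .
\]
The claim follows from \eqref{eq:q0} when $\theta=0$, and from Step 2 when $\theta=1$.

At almost every point of $\{q_0=q_1\}$ we have $q_0'=q_1'$ and $z'=Z_t+Z_qq_0'$. There $q_1'\le0$, so $Z_q\ge0$ by Step 2, and the claim holds again.
\end{proof}

\section{Proof of uniqueness}\label{sec:unique}

The lower bound in Theorem \ref{thm:all} follows at once from Theorem \ref{thm:nodal} and \eqref{eq:char}. We turn to Theorem \ref{thm:sharp}.

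Write $\langle g\rangle(x)=\frac1{2\pi}\int_0^{2\pi}g(x,y)\,dy$. For any function $g$ on $\T$, this average has period $2\pi b$, whether or not $\T$ is rectangular. Set
\[
R=\langle W\rangle,\qquad\sigma=\langle(W-R)^2\rangle,\qquad L=\frac{\pi b}2,\qquad
\mathcal C(I)=\int_I\Big(\frac1L+\frac{LR}2\Big)dx .
\]

\begin{lemma}\label{lem:average}
Let $b\ge3$, and let $u$ be a smooth subsolution with $W\le5/13$. If $I$ is a compact interval with $\mathcal C(I)<4$, then
\[
\int_If'^2\,dx\ge\int_I\Big(R+\frac{13}8\sigma\Big)f^2\,dx\qquad\text{for all }f\in H_0^1(I).
\]
\end{lemma}

\begin{proof}
We average the inequality $\Delta W\ge|\nabla W|^2/W-W^2$. The Cauchy--Schwarz and Wirtinger inequalities give $\langle W_x^2/W\rangle\ge R'^2/R$ and $\langle W_y^2/W\rangle\ge\frac{13}5\sigma$. Since $\langle W^2\rangle=R^2+\sigma$, we obtain
\begin{equation}\label{eq:gain}
R\big((\log R)''+R\big)\ge\frac85\sigma .
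\end{equation}
Put $x=Lt$, $r(t)=L^2R(x)/2=e^{2w(t)}$ and $n=w''+r$. Then $\mathcal C(I)$ is the integral of $1+r$ over the rescaled interval. Moreover, \eqref{eq:gain} gives $n\ge0$ and
\[
L^2\Big(R+\frac{13}8\sigma\Big)\le2r+\varepsilon rn,\qquad\text{where }\varepsilon:=\frac{65}{16L^2}\le\frac{65}{36\pi^2}<\frac3{16}.
\]

To apply Theorem \ref{thm:1d}, it remains to bound $r+w'^2$. Regard $r$ as a periodic function of $s=\int r\,dt\in\R$. Then $r_s=2w'$ and $r_{ss}=2w''/r\ge-2$. Taylor's formula with increment $w'$ gives $r+w'^2\le\max r$. Therefore
\[
\varepsilon\Big(r+w'^2+\frac76\Big)\le\frac{65}{32}\max R+\frac76\varepsilon\le\frac{25}{32}+\frac7{32}=1 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of uniqueness in Theorem \ref{thm:sharp}]
Let $u$ solve \eqref{eq:main} with $M\le32/b$. By Theorem \ref{thm:char}(i), it suffices to show that $\mu(W)>1$. Since $b\ge3$, Lemma \ref{lem:sup} gives
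\[
W_1:=\max_\T W\le\frac2{3\pi-4}\coth^2\frac{3\pi}4<0.383<\frac5{13}.
\]
For $\phi\in H^1(\T)$ write $\phi=f(x)+g$ with $f=\langle\phi\rangle$. By Wirtinger's inequality,
\begin{equation}\label{eq:schur}
\begin{aligned}
\langle|\nabla\phi|^2-W\phi^2\rangle
&\ge f'^2-Rf^2-2|f|\sigma^{1/2}\langle g^2\rangle^{1/2}+(1-W_1)\langle g^2\rangle\\
&\ge f'^2-\Big(R+\frac\sigma{1-W_1}\Big)f^2 .
\end{aligned}
\end{equation}

Suppose that $\mu(W)\le1$. Then $\int_\T(|\nabla\phi|^2-W\phi^2)\le0$ on the two-dimensional space spanned by $1$ and an eigenfunction for $\mu(W)$. By the first line of \eqref{eq:schur}, the map $\phi\mapsto f$ is injective on this space.

Next, $\sigma>0$ almost everywhere. Indeed, $\sigma$ is continuous, and it is positive at the abscissae of the $p_j$, because $W$ vanishes exactly at the singular points. Between consecutive such abscissae it is real analytic.

Since $1/(1-W_1)<13/8$, it follows from \eqref{eq:schur} that the operator
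\[
\mathcal L=-\frac{d^2}{dx^2}-R-\frac{13}8\sigma\qquad\text{on }\R/2\pi b\Z
\]
has at least two negative eigenvalues. A second eigenfunction has at least two nodal intervals, and on each of them the first Dirichlet eigenvalue of $\mathcal L$ is negative. The value of $\mathcal C$ on a full period is $4+bM/8\le8$, so one of these intervals has $\mathcal C\le4$. Shrinking it slightly, we find a compact interval $I$ and $f\in H_0^1(I)$ with
\[
\mathcal C(I)<4,\qquad\int_If'^2<\int_I\Big(R+\frac{13}8\sigma\Big)f^2 .
\]
These two inequalities and the bound $\max W<5/13$ persist for the smooth approximations of Lemma \ref{lem:approx}. This contradicts Lemma \ref{lem:average}.
\end{proof}

\section{Non-uniqueness of solutions}\label{sec:non}

By Theorem \ref{thm:char}(ii), $M_*(\T)$ is at most the mass of any subsolution admitting a nonzero solution of $\Delta\phi+e^u\phi=0$. We start from the profiles
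\[
U_a(x)=\log\big(2a^2\sech^2(ax)\big),\qquad\phi_a(x)=1-ax\tanh(ax),
\]
which are the extremals in \cite[Lemma 4.2]{CZ}. They satisfy $U_a''+e^{U_a}=0$ and $\phi_a''+e^{U_a}\phi_a=0$.

\begin{proof}[\bf End of the proofs of Theorems \ref{thm:sharp} and \ref{thm:all}]
Take $L=\pi b/2$ and $a=T/L$, so that $\phi_a(\pm L)=0$. Extend $U_a$ from $[-L,L]$ to a function $u$ of period $2L$, and extend $\phi_a$ by $\phi(x+2L)=-\phi(x)$. Both functions are defined on $\T$. The derivative of $u$ jumps upwards at odd multiples of $L$, so $u$ is a subsolution. The function $\phi$ is $C^1$ and satisfies $\Delta\phi+e^u\phi=0$. Hence
\[
M_*(\T)\le\int_\T e^u=16\pi a\tanh T=\frac{32}b .\qedhere
\]
\end{proof}

On shorter rectangular tori, breaking the symmetry of this example lowers its mass.

\begin{proof}[\bf Proof of Theorem \ref{thm:fail}]
Rescale so that $\T=(\R/4T\Z)\times(\R/P\Z)$ with $P=4T/b$. Since $1\le b<4T/\pi$, the frequency $k=2\pi/P$ lies in $(1,2)$.

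\textbf{Step 1: a boundary value problem.}
Let $A=(-T,T)\times(\R/P\Z)$ and $Y_0=\tanh T=1/T$. For $(Y,\delta)$ near $(Y_0,0)$, we seek $u\in C^{2,1/2}(\overline A)$ and $c\in\R$ such that
\begin{equation}\label{eq:bvp}
\Delta u+e^u=0\ \text{ in }A,\qquad u=c+\delta\cos ky\ \text{ on }\partial A,\qquad\int_Ae^u=4PY .
\end{equation}
For $\delta=0$ a solution is $u=U_a$, with
\[
Y=a\tanh(aT),\qquad c=\log(2r),\qquad r:=a^2\sech^2(aT).
\]
At $a=1$ we have $Y_a=T$, $(\log r)_a=0$ and $(\log r)_{aa}=-2T^2$. So $r$ is a function of $Y$ near $Y_0$, and
\begin{equation}\label{eq:r}
r(Y_0)=1-Y_0^2,\qquad r'(Y_0)=0,\qquad r''(Y_0)=-2r(Y_0).
\end{equation}

The linearization of \eqref{eq:bvp} in $(u,c)$ at $U_1$ is Fredholm of index zero. Let $(v,\dot c)$ lie in its kernel. Green's identity with $\phi_1$ gives $\dot c\int_{\partial A}\partial_\nu\phi_1=0$, so $\dot c=0$. Since $\phi_1>0$ in $A$, the function $v$ is then a multiple of $\phi_1$, and $\int_Ae^{U_1}v=0$ forces $v=0$. Thus \eqref{eq:bvp} has a solution $(u,c)$ depending smoothly on $(Y,\delta)$.

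\textbf{Step 2: expansion of $c$.}
At $\delta=0$, solving the linearized problem gives $c_\delta=0$ and
\[
u_\delta=\frac{\eta(x)}{\eta(T)}\cos ky,\qquad\eta(x)=k\cosh kx-a\tanh(ax)\sinh kx .
\]
Put $\vartheta=\tanh kT$ and
\[
D(Y):=\frac{\eta'(T)}{\eta(T)}=\frac{(k^2-r(Y))\vartheta-kY}{k-Y\vartheta}.
\]
Both $u_Y$ and $u_\delta$ are annihilated by $\Delta+e^u$, and $\int_{\partial A}\partial_\nu u=-4PY$. Green's identity for this pair gives
\[
4Pc_\delta=\partial_Y\int_{\partial A}\cos(ky)\,\partial_\nu u=P\delta D'(Y)+O(\delta^2).
\]
Hence $c=\log(2r(Y))+\frac18\delta^2D'(Y)+O(\delta^3)$, smoothly in $Y$. By \eqref{eq:r}, $c_Y=0$ and $c_{YY}=-2$ at $(Y_0,0)$. So $c_Y$ vanishes along a curve
\begin{equation}\label{eq:fold}
Y(\delta)=Y_0+\frac{\delta^2}{16}D''(Y_0)+O(\delta^3).
\end{equation}

\textbf{Step 3: the sign of $D''(Y_0)$.}
Using \eqref{eq:r}, we compute
\[
D''(Y_0)=\frac{2\vartheta}{(k-Y_0\vartheta)^3}\Big[k^2\vartheta^2-\big(kY_0+(1-Y_0^2)\vartheta\big)^2\Big].
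\]
This has the sign of
\[
1-\frac{Y_0}{\tanh kT}-\frac{1-Y_0^2}k .
\]
The last expression is strictly increasing in $k$. It vanishes at $k=2$, because $\tanh2T=2Y_0/(1+Y_0^2)$. Since $k<2$, \eqref{eq:fold} gives $Y(\delta)<Y_0$ for small $\delta\ne0$.

\textbf{Step 4: reflection.}
Fix such a $\delta$ and take $Y=Y(\delta)$. The function $u_Y$ vanishes on $\partial A$, and it is nonzero because $\int_Ae^uu_Y=4P$. Extend $u$ evenly and $u_Y$ oddly across $x=T$ to functions on $\T$. For small $\delta$ we have $\partial_\nu u<0$ on $\partial A$, so the extension of $u$ is a subsolution. The extension of $u_Y$ is $C^1$ and is annihilated by $\Delta+e^u$. Therefore
\[
M_*(\T)\le8PY(\delta)<8PY_0=\frac{32}b .\qedhere
\]
\end{proof}

\end{document}
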